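\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\e}{\operatorname{\mathbb{E}}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ud}{\mathop{}\!\mathrm{d}}

\title{Estranged facets of Gaussian random point sets by coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leroux and Rademacher proved that the convex hull of $2d$ Gaussian random points in $\RR^d$ has on average $(4C)^{d+o(d)}$ pairs of vertex-disjoint facets, for an explicit constant $C\approx 0.4424$.
We give a short elementary proof of their theorem.
It rests on one observation: when $d$ Gaussian points are projected onto a random line in the hyperplane they span, their coordinates can be coupled to differ only slightly from $d$ independent Gaussians.
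The proof needs no integral geometry and no estimates of volumes of random simplices, and it improves the error term from $o(d)$ to $O(\log d)$.
We also give a brief derivation of their formula for the expected number of $k$-facets.
\end{abstract}

\section{Introduction}

By a \emph{Gaussian random point set} we mean finitely many independent $N(0,I_d)$ points in $\RR^d$, and by a \emph{Gaussian random polytope} we mean the convex hull $[X]$ of such a set $X$.
With probability one the points are in general position, so that every facet has exactly $d$ vertices.
This paper is about the regime in which $d\to\infty$ and the number of points $n$ is proportional to $d$.

We count two kinds of objects.
Two facets are \emph{estranged} when their vertex sets are disjoint.
A \emph{$k$-facet} of $X$ is a set of $d$ points of $X$ whose affine hull has exactly $k$ points of $X$ strictly on one of its sides.
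We write $e_k(X)$ for the number of $k$-facets, so $e_0(X)$ counts the facets of $[X]$.

\subsection{Previous work and our contributions}

\paragraph{Expected number of pairs of estranged facets.}
Estranged facets, or dually inner diagonals, were studied by Bremner and Klee \cite{BK}, and they appear in work on equilibria of bimatrix games \cite{BVV,vS}.
Leroux and Rademacher \cite[Theorem 9]{LR} showed that for $n=2d$ Gaussian points the expected number of estranged pairs is $(4C)^{d+o(d)}$, with $C$ as in \eqref{eq:C} below.
We know of no other proof of this result.

Their argument, which is related to a variance estimate of Hug and Reitzner \cite{HR}, starts with two applications of the affine Blaschke--Petkantschin formula.
This brings in the expected volume of a Gaussian simplex conditioned to lie in a halfspace.
They bound that volume from above with Blaschke's formula and the Brascamp--Lieb inequality.
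They bound it from below with a determinant comparison, a reverse moment inequality for logconcave variables and the formula for the mean volume of a Gaussian simplex.
Four integrals remain, and the dominant one is identified from the numerical values of three suprema.

Our proof (Theorem~\ref{thm:estranged}) has none of these steps.
Whether $d$ points of one hyperplane lie on the same side of a second hyperplane depends on only one coordinate of each point.
We find the joint law of these $d$ coordinates from a singular value decomposition, and we compare it with the standard Gaussian law by a coupling (Lemma~\ref{lem:coupling}).
We also orient both hyperplanes at random, which leaves one integral in place of four.

Several ideas are kept from \cite{LR}: the reduction to a fixed partition, the description of two hyperplanes by their offsets and their angle, and the use of logconcavity to make the offsets equal.
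Random orientation is used there too, in the treatment of $k$-facets.

\paragraph{Gaussian points in their own affine hull.}
The position of random points within the flat they span is classically described by a volume-weighted density; see Miles \cite{Miles} and Ruben and Miles \cite{RM}.
Fleury \cite{Fleury} used a representation of this kind for facets of symmetric Gaussian polytopes in high dimension.
The law computed in Lemma~\ref{lem:coupling} is a marginal of the classical one, so it is implicit in that work.
Our contribution is to notice that this marginal suffices, and to obtain and estimate it directly.

\paragraph{Expected number of facets and $k$-facets.}
Hug, Munsonius and Reitzner \cite[Theorem 3.2]{HMR} reduced the expected number of facets to a one-dimensional problem.
Leroux and Rademacher extended the reduction to $k$-facets and deduced the exponential growth rate when $n/d\to\alpha>1$ \cite[Theorems 7 and 8]{LR}.
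That result takes only a few lines in our setup, so we include it as Theorem~\ref{thm:kfacet}, with a shortened form of their argument.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and describes the hyperplane through $d$ Gaussian points.
Section~\ref{sec:kfacet} treats $k$-facets.
The main theorem is proved in Section~\ref{sec:estranged}, which does not depend on Section~\ref{sec:kfacet}.

\section{Preliminaries}\label{sec:prelim}

We write $\Phi$ and $\phi$ for the distribution function and the density of $N(0,1)$, and $\chi_m$ for the law of the length of an $N(0,I_m)$ vector.
Let $\ones=(1,\dotsc,1)\in\RR^d$ and let $\Pi$ be the orthogonal projection onto $\ones^\perp$.
Thus $x=\bar x\ones+\Pi x$, where $\bar x$ is the average of the coordinates of $x\in\RR^d$.

We use two textbook facts.
First, $\log\Phi$ is concave.
Second, the inner product of two independent uniform unit vectors in $\RR^d$ has density
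\begin{equation}\label{eq:angle}
a_d\,(1-w^2)^{\frac{d-3}{2}}\quad\text{on }(-1,1),
\qquad a_d=\frac{\Gamma(\frac d2)}{\sqrt\pi\,\Gamma(\frac{d-1}2)}=\Theta(\sqrt d).
\end{equation}

Let $X_1,\dotsc,X_d$ be independent $N(0,I_d)$ points, $d\geq 3$, and let $X$ also denote the matrix with these rows.
Choose one of the two unit normals of their affine hull by a fair coin and call it $\theta$.
The affine hull is then $\{x:\theta\cdot x=R\}$ for some $R\in\RR$.
We call $\theta$ the \emph{normal} and $R$ the \emph{offset} of $X$.
By orthogonal invariance, $\theta$ is uniform on the unit sphere.

The centroid $\bar X=X^T\ones/d$ has law $N(0,I_d/d)$.
It is independent of the centered matrix $A=\Pi X$, whose rows are $X_i-\bar X$, because the two are jointly Gaussian and uncorrelated.
Almost surely $A$ has column space $\ones^\perp$ and row space $\theta^\perp$.
In particular $\theta$ is determined by $A$ and the coin, so $\bar X$ is independent of $(A,\theta)$.
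It follows that
\begin{equation}\label{eq:offset}
R=\theta\cdot\bar X\quad\text{has law }N(0,1/d).
\end{equation}

\section{Facets and \texorpdfstring{$k$}{k}-facets}\label{sec:kfacet}

To count $k$-facets we only need \eqref{eq:offset}.
Let $H$ be the binary entropy function.

\begin{theorem}[{\cite[Theorem 8]{LR}}]\label{thm:kfacet}
Suppose that $n/d\to\alpha>1$ and $k/(n-d)\to r\in[0,1]$ as $d\to\infty$.
Put $a=r(\alpha-1)$, $b=(1-r)(\alpha-1)$ and $h(y)=\Phi(y)^a(1-\Phi(y))^b e^{-y^2/2}$.
Then a Gaussian random point set $X$ of size $n$ in $\RR^d$ satisfies
\[
\e e_k(X)=K^{d+o(d)},\qquad K=2^{\alpha H(1/\alpha)+(\alpha-1)H(r)}\max_{y\in\RR}h(y).
\]
\end{theorem}

The exponents $a$ and $b$ are those in the proof in \cite{LR}; the statement in the arXiv version has $r\alpha$ in place of $r(\alpha-1)$.

\begin{proof}
Let $\theta$ and $R$ be the normal and offset of the first $d$ points.
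Given $\theta$ and $R$, the other points fall in $\{x:\theta\cdot x<R\}$ independently, each with probability $\Phi(R)$.
By \eqref{eq:offset} and linearity of expectation,
\[
\e e_k(X)=\beta\binom nd\binom{n-d}k\sqrt{\frac d{2\pi}}\int_\RR h_d(y)^d\ud y,
\]
where $h_d(y)=\Phi(y)^{k/d}(1-\Phi(y))^{(n-d-k)/d}e^{-y^2/2}$, and $\beta$ is $1$ if $2k=n-d$ and $2$ otherwise.

We have $h_d\to h$ uniformly on compact sets, hence uniformly on $\RR$, as all these functions are at most $e^{-y^2/2}$.
So the integral is at most $\sqrt{2\pi}\,(\max h+o(1))^{d-1}$.
If $0<m<\max h$, then $h_d\geq m$ on a fixed interval for all large $d$, so the integral is $\Omega(m^d)$.
Its $d$th root therefore tends to $\max h$, and Stirling's formula gives $(\e e_k(X))^{1/d}\to K$.
This is the claim, since $K>1$.\footnote{By symmetry let $a\le b$, and note that $K=\alpha^\alpha a^{-a}b^{-b}\max h$, with $0^0=1$.
If $b<a+1$, then $\alpha>2b\ge 2a$ and $y=0$ gives $K\geq\alpha$.
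Otherwise take $y\le0$ with $\Phi(y)=(a+1)/\alpha$; then $e^{-y^2/2}\geq2\Phi(y)$ gives $K\geq2(a+1)^{a+1}a^{-a}\ge2$.}
\end{proof}

\section{Estranged facets}\label{sec:estranged}

For $\rho\in\RR$ and $\abs w<1$ define
\begin{equation}\label{eq:C}
F(\rho,w)=e^{-\rho^2}\,\Phi\biggl(\frac{\rho(1-w)}{\sqrt{1-w^2}}\biggr)^2\sqrt{1-w^2},
\qquad C=\sup_{\rho\geq0,\ \abs w<1}F(\rho,w).
\end{equation}
This is the constant of \cite[Lemma 11]{LR}, where it is evaluated as $C\approx0.4424$.
The supremum is attained, since $0<F(\rho,w)\leq e^{-\rho^2}\sqrt{1-w^2}$.
Note also that $F(\rho,w)\leq F(\abs\rho,w)\leq C$ for every real $\rho$.

\begin{theorem}\label{thm:estranged}
The number $N$ of unordered pairs of estranged facets of the convex hull of $2d$ independent $N(0,I_d)$ points satisfies
\[
\e N=(4C)^{d+O(\log d)}.
\]
Moreover, $1/4<C<1/2$.
\end{theorem}

The key to the proof is the next lemma.
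It says that along a random direction in their own hyperplane, the largest of $d$ Gaussian points behaves almost like the largest of $d$ independent $N(0,1)$ variables.

\begin{lemma}\label{lem:coupling}
Let $X$ consist of $d$ independent $N(0,I_d)$ points, with normal $\theta$ and offset $R$.
Given $(X,\theta)$, let $V$ be a uniform unit vector in $\theta^\perp$, and put $M=\max_i V\cdot X_i$.
Then $M$ is independent of $R$, and $\Psi(t):=\pr(M\leq t)$ satisfies
\[
\bigl(2\Phi(\varepsilon)-1\bigr)\,\Phi(t-\varepsilon)^d\leq\Psi(t)\leq\Phi(t)^d
\qquad\text{for all }t\in\RR,\ \varepsilon>0.
\]
\end{lemma}

\begin{proof}
With $A=\Pi X$ as before, $M$ is the largest coordinate of
\begin{equation}\label{eq:split}
XV=(V\cdot\bar X)\ones+AV.
\end{equation}
The centroid $\bar X$ is independent of $(A,\theta,V)$, and $\theta,V$ are orthonormal.
Hence $R=\theta\cdot\bar X$, $V\cdot\bar X$ and $AV$ are independent, and the first two have law $N(0,1/d)$.
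In particular, $M$ is independent of $R$.

Next we find the law of $AV\in\ones^\perp$.
If $Q$ is orthogonal and fixes $\ones$, then $QA$ has the same law and the same row space as $A$, so $QAV$ has the same law as $AV$.
Thus the direction of $AV$ is uniform in $\ones^\perp$ and independent of its length.
To find the length, let $U$ be a uniform unit vector in $\ones^\perp$, independent of $X$.
Take a singular value decomposition $A=\sum_{i=1}^{d-1}\sigma_iu_iv_i^T$, in which $(u_i)$ and $(v_i)$ are orthonormal bases of $\ones^\perp$ and $\theta^\perp$.
Given $A$, the variables
\[
\norm{AV}^2=\sum_i\sigma_i^2(v_i\cdot V)^2
\qquad\text{and}\qquad
\norm{A^TU}^2=\sum_i\sigma_i^2(u_i\cdot U)^2
\]
have the same law.
But $A^TU=X^TU$ is $N(0,I_d)$.
So $\norm{AV}$ has law $\chi_d$.

Now let $g$ be an $N(0,I_d)$ vector.
The decomposition $g=\bar g\ones+\Pi g$ has exactly the description we found for \eqref{eq:split}, except that $\norm{\Pi g}$ has law $\chi_{d-1}$.
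We supply the missing degree of freedom with an independent $N(0,1)$ variable $\gamma$.
That is, $XV$ has the same law as
\[
\xi=g+\delta\,\frac{\Pi g}{\norm{\Pi g}},
\qquad\text{where }\delta=\sqrt{\norm{\Pi g}^2+\gamma^2}-\norm{\Pi g}\in[0,\abs\gamma].
\]
In passing from $g$ to $\xi$ no coordinate moves by more than $\abs\gamma$, and the largest coordinate, being at least $\bar g$, does not decrease.
Therefore
\[
\max_i g_i\leq\max_i\xi_i\leq\max_i g_i+\abs\gamma .
\]
The left inequality gives $\Psi(t)\le\Phi(t)^d$.
The right one gives $\Psi(t)\geq\pr(\abs\gamma\leq\varepsilon)\,\pr(\max_ig_i\leq t-\varepsilon)$.
\end{proof}

We now apply the lemma to both halves of a fixed partition of the $2d$ points.

\begin{lemma}\label{lem:pair}
Let $X$ and $Y$ be independent Gaussian random point sets of size $d$ in $\RR^d$, and let $p_d$ be the probability that both $[X]$ and $[Y]$ are facets of $[X\cup Y]$.
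Then $p_d=O(d\,C^d)$ and $p_d=\Omega(d^{-7/2}C^d)$.
\end{lemma}

\begin{proof}
Let $(\theta_1,R_1)$ and $(\theta_2,R_2)$ be the normals and offsets of $X$ and $Y$, chosen with independent coins.
When $[X]$ and $[Y]$ are facets, exactly one of the four outcomes of the coins makes both normals point outward.
Hence
\begin{equation}\label{eq:oriented}
p_d=4\,\pr\bigl(\theta_2\cdot X_i\leq R_2\text{ and }\theta_1\cdot Y_i\leq R_1\text{ for all }i\bigr).
\end{equation}
Put $W=\theta_1\cdot\theta_2$ and define unit vectors $V_1\perp\theta_1$ and $V_2\perp\theta_2$ by
\[
\theta_2=W\theta_1+\sqrt{1-W^2}\,V_1,\qquad
\theta_1=W\theta_2+\sqrt{1-W^2}\,V_2.
\]
Let $M_1=\max_iV_1\cdot X_i$ and $M_2=\max_iV_2\cdot Y_i$.
Since $\theta_1\cdot X_i=R_1$ and $\theta_2\cdot Y_i=R_2$, the event in \eqref{eq:oriented} says that
\[
M_1\leq T_1:=\frac{R_2-WR_1}{\sqrt{1-W^2}}
\qquad\text{and}\qquad
M_2\leq T_2:=\frac{R_1-WR_2}{\sqrt{1-W^2}}.
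\]

We claim that $W,R_1,M_1,R_2,M_2$ are independent.
Conditioning on $(\theta_1,\theta_2)$ fixes $W,V_1,V_2$ and leaves $X$ and $Y$ independent, each conditioned only on its own normal.
So the conditional law of $(R_1,M_1)$ can depend only on the orthonormal pair $(\theta_1,V_1)$.
It is the same for all such pairs, because an orthogonal map carries any pair to any other and preserves the Gaussian law.
The same holds for $(R_2,M_2)$.
Thus $W$, $(R_1,M_1)$ and $(R_2,M_2)$ are independent.
Next, $\theta_2$ is uniform and independent of $(X,\theta_1)$, so given $(X,\theta_1)$ the vector $V_1$ is a uniform unit vector in $\theta_1^\perp$.
Lemma~\ref{lem:coupling} therefore applies to $(R_1,M_1)$, and likewise to $(R_2,M_2)$.
This proves the claim and gives the exact formula
\begin{equation}\label{eq:exact}
p_d=4\,\e\bigl(\Psi(T_1)\Psi(T_2)\bigr),
\end{equation}
where $R_1,R_2$ are $N(0,1/d)$, $W$ has density \eqref{eq:angle}, and the three are independent.

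\paragraph{Upper bound.}
By Lemma~\ref{lem:coupling} and the concavity of $\log\Phi$,
\[
\Psi(T_1)\Psi(T_2)\leq\Phi\Bigl(\frac{T_1+T_2}2\Bigr)^{2d}
=\Phi\biggl(\frac{R_1+R_2}2\cdot\frac{1-W}{\sqrt{1-W^2}}\biggr)^{2d}.
\]
The variable $(R_1+R_2)/2$ has density $\sqrt{d/\pi}\,e^{-d\rho^2}$.
Using $\Phi^{2d}\leq\Phi^{2(d-3)}$ in \eqref{eq:exact}, we get
\[
p_d\leq4a_d\sqrt{\frac d\pi}\int_{-1}^1\int_\RR F(\rho,w)^{d-3}e^{-3\rho^2}\ud\rho\ud w=O(d\,C^d).
\]

\paragraph{Lower bound.}
Fix $(\rho,w)$ with $F(\rho,w)=C$, and put $t=\rho(1-w)/\sqrt{1-w^2}$.
Let $B$ be the event that $\abs{R_1-\rho}$, $\abs{R_2-\rho}$ and $\abs{W-w}$ are all at most $1/d$.
Within distance $O(1/d)$ of a fixed point, the $d$th power of a smooth positive function changes by a bounded factor.
Applied to the densities of $R_1,R_2,W$, this gives
\[
\pr(B)=\Theta(d^{-3/2})\bigl(e^{-\rho^2}\sqrt{1-w^2}\bigr)^d.
\]
On $B$ we have $T_j=t+O(1/d)$ for $j=1,2$.
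So the same remark and Lemma~\ref{lem:coupling} with $\varepsilon=1/d$ give $\Psi(T_j)=\Omega(1/d)\,\Phi(t)^d$ there.
Restricting the expectation in \eqref{eq:exact} to $B$ yields $p_d=\Omega(d^{-7/2})F(\rho,w)^d=\Omega(d^{-7/2}C^d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estranged}]
An estranged pair splits the $2d$ points into two sets of size $d$.
By Lemma~\ref{lem:pair},
\[
\e N=\frac12\binom{2d}d\,p_d=(4C)^d\,e^{O(\log d)}.
\]
The function $F(\rho,0)=e^{-\rho^2}\Phi(\rho)^2$ has value $1/4$ and positive derivative at $\rho=0$.
Hence $4C>1$, and the stated form of $\e N$ follows.

It remains to check that $C<1/2$.
For $s\geq0$ we have $\Phi(s)\leq\frac12+\frac s{\sqrt{2\pi}}$, so
\[
(\Phi^2)'(s)=2\phi(s)\Phi(s)\leq(0.4+0.32s)\,e^{-s^2/2}<\tfrac12;
\]
the last function peaks at $s=(\sqrt{89}-5)/8$, where it is below $0.496$.
Thus $\Phi(s)^2\leq\frac14+\frac s2$.
For $\rho\geq0$, this and the Cauchy--Schwarz inequality give
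\[
F(\rho,w)\leq\tfrac14e^{-\rho^2}\bigl(2\rho-2\rho w+\sqrt{1-w^2}\bigr)
\leq\tfrac14e^{-\rho^2}\bigl(2\rho+\sqrt{1+4\rho^2}\bigr).
\]
The right side peaks at $\rho^2=(\sqrt{17}-1)/8$, where it is below $0.483$.
\end{proof}

\end{document}
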